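\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[Elementary stability for planar double-bubbles]{An elementary proof of the sharp stability inequality for planar double bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cicalese, Leonardi and Maggi that the perimeter deficit of a planar double-bubble controls the square of its distance from a standard one. The proof rests on the classical isoperimetric inequality and on calculus in two variables. It needs no existence or regularity theory for minimizing clusters and no numerical verification, and it proves the planar double-bubble theorem along the way.
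\end{abstract}

\maketitle

\section{Introduction}

The planar double-bubble theorem \cite{FABHZ} identifies the shortest way of enclosing and separating two given areas. It is the {\it standard double-bubble}, made of three circular arcs (one of them possibly straight) which share their endpoints and form angles of 120 degrees there. To be precise, call {\it double-bubble} a pair $\E=(\E(1),\E(2))$ of measurable subsets of $\R^2$ of finite positive area with $|\E(1)\cap\E(2)|=0$. These two sets and the exterior $\E(0)=\R^2\setminus(\E(1)\cup\E(2))$ are the {\it chambers} of $\E$. With $P(E)$ denoting the distributional perimeter of a set $E$, let
\[
P(\E)=\frac12\sum_{h=0}^2P(\E(h))\,,\qquad \vol(\E)=(|\E(1)|,|\E(2)|)\,.
\]
If $\E_0$ is a standard double-bubble, the theorem says that
\begin{equation}\label{double bubble}
P(\E)\ge P(\E_0)\qquad\mbox{whenever $\vol(\E)=\vol(\E_0)$}\,,
\end{equation}
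and that only isometric copies of $\E_0$ give equality. Cicalese, Leonardi and Maggi \cite[Theorem 1.1]{CLM} obtained the following quantitative version, of which we give a new proof.

\begin{theorem}[Global stability]\label{thm main}
Let $\E_0$ be a standard double-bubble with $\vol(\E_0)=(m_1,m_2)$. There is $\kappa=\kappa(m_1,m_2)>0$ such that every double-bubble $\E$ with $\vol(\E)=(m_1,m_2)$ satisfies, after a suitable isometry,
\begin{equation}\label{main}
P(\E)\ge P(\E_0)\Big\{1+\kappa\,\Big(|\E(1)\Delta\E_0(1)|+|\E(2)\Delta\E_0(2)|\Big)^2\Big\}\,.
\end{equation}
\end{theorem}

\begin{remark}
The chambers of $\E$ may be irregular, unbounded or disconnected, and the exponent $2$ cannot be lowered (Remark \ref{remark sharp}). The paper \cite{CLM} also contains an application to minimizers of perimeter plus a small potential, which we do not revisit.
\end{remark}

Let us recall how Theorem \ref{thm main} has been proved so far. For a single planar region, stability goes back to Bernstein and to Bonnesen \cite{Bon}, and Fuglede \cite{Fug} showed how to extract it from Hurwitz's proof \cite{Hur} of the isoperimetric inequality. For two regions, the proof in \cite{CLM} starts from \eqref{double bubble} and derives qualitative stability by a compactness argument. The selection principle of \cite{CL} then replaces arbitrary competitors by almost minimizing ones, and the improved convergence theorem of \cite{CLMic}, which relies on regularity theory, parameterizes these over $\pa\E_0$. What remains is a second order expansion, treated case by case, in which the positivity of a quadratic form is read off a numerical plot. The same reduction is used for the lens partition in \cite{BCT}. Zhang \cite{Zha} has recently extended Theorem \ref{thm main} to all dimensions, again through selection and regularity, quoting \cite{CLM} for the planar case. Inequality \eqref{double bubble} itself has other proofs, for instance by metacalibration \cite{DLSW}, or as a special case of the multi-bubble inequalities in \cite{Xu}.

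Our proof works directly on the competitor, which by density may be taken polygonal. The main observation is the following. A component of a chamber, of area $v$, borders on at most two other chambers, so giving it to one of them saves at least half of its perimeter, hence at least $\sqrt{\pi v}$. If the component is the smallest of several, the resulting change of areas lowers the perimeter of the standard double-bubble by at most $2(\sqrt2-1)\sqrt{\pi v}$. Since $2(\sqrt2-1)<1$, the deficit drops by a fixed multiple of $\sqrt v$. This holds {\it without any smallness assumption}, so all three chambers can be made connected, and the areas never have to be restored. In the only case that matters we are then left with three curves joining two points. A short computation shows that each curve is close to the circular arc with the same signed area. The total length of these arcs is a function of two variables, whose gradient is in essence the sum of three unit vectors. This makes both the 120 degrees condition and the nondegeneracy of the minimum easy to see.

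Several ingredients have precedents. Removing a component across its longest edge is a familiar way to bound from below the area of components of minimizing clusters; see for example \cite{PT}. The bound on the pressures in Lemma \ref{lemma profile} has a spherical counterpart in \cite[proof of Lemma 2.2]{Xu}. Standard double-bubbles are classified by a monotone ratio of areas in \cite{FABHZ}, and the invertibility of their volume map enters the study of the second variation in \cite[Section 2]{Zha}. Replacing edges by circular arcs is classical, see \cite{Mor}, and Lemma \ref{lemma dido} adapts the constant speed argument of \cite{Hur,Fug} to arcs. What seems to be new is that the removal argument alone settles connectedness, quantitatively and for arbitrary competitors.

Section \ref{section reduction} contains the reduction to connected chambers. In section \ref{section proof} we deduce Theorem \ref{thm main} from the connected case, which is treated in section \ref{section simple}. The density of polygonal double-bubbles is well known, but we include a proof in Appendix \ref{appendix}.

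\section{Reduction to simple double-bubbles}\label{section reduction}

\subsection{Curves, circular arcs, and standard double-bubbles}
We identify $\R^2$ with $\CC$. A {\it curve} is a Lipschitz map $\g:[-1,1]\to\CC$, and its length and signed area are
\[
L(\g)=\int_{-1}^1|\g'|\,,\qquad A(\g)=\frac12\int_{-1}^1\im(\bar\g\,\g')\,.
\]
We use the isoperimetric inequality in its two classical forms
\begin{equation}\label{iso}
4\pi|D|\le P(D)^2\,,\qquad 4\pi|A(\g)|\le L(\g)^2\,,
\end{equation}
where $D$ is a bounded polygonal set and $\g$ is a closed curve, possibly with self-intersections \cite{Hur}.

For $a>0$, the circular arcs from $-ia$ to $ia$ are the constant speed curves
\[
\Gamma_{a,\theta}(t)=a\,\frac{e^{i\theta t}-\cos\theta}{\sin\theta}\,,\qquad |\theta|<\pi\,.
\]
Here and below the singularity at $\theta=0$ is removable; thus $\Gamma_{a,0}(t)=iat$. The unit tangent at $ia$ is $ie^{i\theta}$, and
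\[
L(\Gamma_{a,\theta})=\frac{2a\theta}{\sin\theta}\,,\qquad A(\Gamma_{a,\theta})=a^2f(\theta)\,,\qquad\mbox{where}\quad f(\theta)=\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}\,.
\]
Setting $q(x)=x-3\sin x/(2+\cos x)$, we have
\[
f'(\theta)=\frac{2(\sin\theta-\theta\cos\theta)}{\sin^3\theta}\,,\quad f''(\theta)=\frac{2+\cos2\theta}{\sin^4\theta}\,q(2\theta)\,,\quad q'(x)=\Big(\frac{1-\cos x}{2+\cos x}\Big)^2.
\]
As $q(0)=0$ and $f'(0)=2/3$, it follows that
\begin{equation}\label{f prime}
\mbox{$f'$ is even, positive, and strictly increasing on $[0,\pi)$}\,.
\end{equation}
Since $f(\theta)\to\pm\infty$ as $\theta\to\pm\pi$, the function $f$ is a diffeomorphism of $(-\pi,\pi)$ onto $\R$. So for every $s\in\R$ exactly one arc $\Gamma_{a,\theta}$ has signed area $s$, and its length $\ell(a,s)$ is smooth in $(a,s)$. Eliminating $d\theta$ between $d\ell=(2\theta/\sin\theta)\,da+af'(\theta)\sin\theta\,d\theta$ and $ds=2af(\theta)\,da+a^2f'(\theta)\,d\theta$ gives
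\begin{equation}\label{d ell}
\pa_a\ell=2\cos\theta\,,\qquad \pa_s\ell=\frac{\sin\theta}a\,.
\end{equation}

Let $m=(m_1,m_2)\in(0,\infty)^2$. Given $(a,s)\in(0,\infty)\times\R$, define $\theta_2<\theta_0<\theta_1$ by
\begin{equation}\label{angles}
a^2f(\theta_0)=s\,,\qquad a^2f(\theta_1)=s+m_1\,,\qquad a^2f(\theta_2)=s-m_2\,.
\end{equation}
The regions between $\Gamma_{a,\theta_0}$ and $\Gamma_{a,\theta_h}$, $h=1,2$, form a double-bubble with areas $m$. Up to isometries, every double-bubble with areas $m$ bounded by three circular arcs with common endpoints arises in this way. Its perimeter is
\[
\Phi_m(a,s)=\ell(a,s)+\ell(a,s+m_1)+\ell(a,s-m_2)\,,
\]
and \eqref{d ell} yields
\begin{equation}\label{gradient}
\tfrac12\,\pa_a\Phi_m+i\,a\,\pa_s\Phi_m=e^{i\theta_0}+e^{i\theta_1}+e^{i\theta_2}\,.
\end{equation}
Three unit vectors add up to zero exactly when they form angles of 120 degrees. Hence the critical points of $\Phi_m$ are the standard double-bubbles with areas $m$.

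\begin{lemma}\label{lemma profile}
The function $\Phi_m$ has exactly one critical point $x_m$. The perimeter $I(m)=\Phi_m(x_m)$ of the standard double-bubble is smooth in $m$, and
\begin{gather}\label{pressure}
0<\frac{\pa I}{\pa m_h}<\sqrt{\frac\pi{m_h}}\,,\qquad h=1,2\,,
\\\label{two disks}
I(m)<J(m):=2\sqrt{\pi m_1}+2\sqrt{\pi m_2}\,.
\end{gather}
\end{lemma}

\begin{proof}
The sum in \eqref{gradient} vanishes if and only if $(\theta_0,\theta_1,\theta_2)=(\theta,\theta+2\pi/3,\theta-2\pi/3)$ with $|\theta|<\pi/3$. Since $f$ is odd, \eqref{angles} then reads $s=a^2f(\theta)$ and
\begin{equation}\label{V}
m=V(a,\theta):=a^2\big(\varphi(\theta),\varphi(-\theta)\big)\,,\qquad \varphi(\theta)=f\Big(\theta+\frac{2\pi}3\Big)-f(\theta)\,.
\end{equation}
By \eqref{f prime} and $|\theta|<\theta+2\pi/3$, both $\varphi$ and $\varphi'$ are positive. Also, $\varphi(\theta)\to\infty$ as $\theta\to\pi/3$. Therefore $\varphi(\theta)/\varphi(-\theta)$ has positive derivative and takes all positive values, and $V$ is a diffeomorphism of $(0,\infty)\times(-\pi/3,\pi/3)$ onto $(0,\infty)^2$. Thus $x_m$ exists, is unique, and is smooth in $m$.

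As $x_m$ is critical, \eqref{d ell} gives $\pa I/\pa m_1=\sin\theta_1/a>0$. Moreover $\theta_0>\theta_1-\pi$, so that
\[
m_1<a^2\big(f(\theta_1)-f(\theta_1-\pi)\big)=\frac{\pi a^2}{\sin^2\theta_1}\,.
\]
(Geometrically, the chamber lies in the disk determined by its outer arc.) This proves \eqref{pressure} for $h=1$, and the case $h=2$ is symmetric. Finally $I$ is homogeneous of degree $1/2$, so $I=2\sum_h m_h\,\pa I/\pa m_h<J$.
\end{proof}

\subsection{A merging principle}
For double-bubbles $\E$ and $\F$ with arbitrary areas we set
\[
\de(\E)=P(\E)-I(\vol(\E))\,,\qquad \dd(\E,\F)=|\E(1)\Delta\F(1)|+|\E(2)\Delta\F(2)|\,.
\]
We do not assume that $\de\ge0$. We call $\E$ {\it polygonal} if $\E(1)$ and $\E(2)$ are, up to null sets, finite unions of triangles. The interfaces between the chambers then form a finite plane graph $\pa\E$ of total length $P(\E)$, without isolated vertices, and the two sides of each edge belong to different chambers. The {\it faces} of $\E$ are the components of $\R^2\setminus\pa\E$, and each of them lies in one chamber. A polygonal double-bubble is {\it simple} if it has exactly three faces, one for each chamber.

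\begin{theorem}\label{thm merging}
For every polygonal double-bubble $\E$ there is a simple double-bubble $\F$ with
\begin{equation}\label{merging}
\de(\F)+\frac15\sqrt{\dd(\E,\F)}\le\de(\E)\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $m=\vol(\E)$. If $\E$ is not simple, some chamber $\E(h)$, $h\in\{0,1,2\}$, contains at least two faces. Let $D$ be one of least area among them, and let $v=|D|$. Then $D$ is bounded, and $m_h\ge2v$ if $h\ne0$. Across each edge of $D$ lies one of the other two chambers, so one of these, say $\E(k)$, accounts for at least half of $P(D)$. Transfer $D$ from $\E(h)$ to $\E(k)$. This erases the edges between $D$ and $\E(k)$ and creates no new ones. We obtain a polygonal double-bubble $\E'$ with fewer faces and, by \eqref{iso}, with
\[
P(\E')\le P(\E)-\sqrt{\pi v}\,,\qquad \dd(\E,\E')\le 2v\,.
\]
By \eqref{pressure}, adding area to a bounded chamber increases $I$. Hence $I(\vol(\E'))\ge I(m)$ if $h=0$, while if $h\ne0$
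\[
I(m)-I(\vol(\E'))\le\int_{m_h-v}^{m_h}\sqrt{\frac\pi t}\,dt\le\int_v^{2v}\sqrt{\frac\pi t}\,dt=2(\sqrt2-1)\sqrt{\pi v}\,.
\]
In both cases
\[
\de(\E)-\de(\E')\ge(3-2\sqrt2)\sqrt{\pi v}\ge\frac15\sqrt{\dd(\E,\E')}\,.
\]
After finitely many such steps we reach a simple double-bubble. Since $\sqrt{\dd}$ satisfies the triangle inequality, adding up the estimates gives \eqref{merging}.
\end{proof}

\section{Proof of the main theorem}\label{section proof}

From now on we fix $m$, and let $\E_0$ be the standard double-bubble corresponding to $x_m$. The letter $C$ denotes positive constants depending only on $m$. For a double-bubble $\E$ with arbitrary areas, let
\[
\alpha(\E)=\min\big\{\dd(\E,T(\E_0)):\mbox{$T$ is an isometry of $\R^2$}\big\}\,.
\]
The minimum exists because $\dd(\E,T(\E_0))$ is continuous in $T$ and tends to its supremum as $|T(0)|\to\infty$. In Theorem \ref{thm simple} below we show that every simple double-bubble $\F$ has $\de(\F)\ge0$, and that, for some $\e_0=\e_0(m)>0$ and all $\e\in(0,\e_0]$,
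\begin{equation}\label{simple}
\de(\F)\le\e\quad\mbox{and}\quad|\vol(\F)-m|\le\e\qquad\Longrightarrow\qquad\alpha(\F)\le C\sqrt\e\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm main}]
We may assume that $P(\E)<\infty$ and $\e_0\le1/26$. By Theorem \ref{thm density} and the continuity of $I$, there are polygonal double-bubbles $\E_k$ with $\dd(\E_k,\E)\to0$ and $\limsup_k\de(\E_k)\le\de(\E)$. Let $\F_k$ be the simple double-bubbles associated with them by Theorem \ref{thm merging}. Then $\de(\E_k)\ge\de(\F_k)\ge0$, and so $\de(\E)\ge0$.

Suppose that $\de(\E)<\e\le\e_0$, and pick $k$ with $\de(\E_k)\le\e$ and $\dd(\E,\E_k)\le\e^2$. By \eqref{merging} we have $\de(\F_k)\le\e$ and $\dd(\E_k,\F_k)\le25\,\e^2$, whence
\[
|\vol(\F_k)-m|\le\dd(\E,\F_k)\le26\,\e^2\le\e\,.
\]
Now \eqref{simple} gives $\alpha(\E)\le\e+\alpha(\F_k)\le C\sqrt\e$. Letting $\e$ decrease to $\de(\E)$, we find
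\[
\alpha(\E)^2\le C\,\de(\E)\,.
\]
If instead $\de(\E)\ge\e_0$, the same estimate follows from $\alpha(\E)\le2(m_1+m_2)$. This is \eqref{main} with $\kappa=1/(C\,P(\E_0))$.
\end{proof}

\begin{remark}\label{remark sharp}
The optimality of the exponent, noted in \cite{CLM}, can be seen by stretching $\E_0$ (compare \cite{Zha}). Let $\E_t$ be the image of $\E_0$ under $x+iy\mapsto e^tx+ie^{-t}y$, with $|t|$ small. The smooth function $P(\E_t)$ is minimal at $t=0$, so $\de(\E_t)\le Ct^2$. Since $\theta_1>|\theta_0|$ and $\theta_2<-|\theta_0|$, the barycenters of $\E_0(1)$ and $\E_0(2)$ lie on the real axis, on opposite sides of the origin. The stretch multiplies their distance by $e^t$. On the other hand, the copy of $\E_0$ closest to $\E_t$ lies in a fixed disk, so its barycenters are within $C\alpha(\E_t)$ of those of $\E_t$. Hence $|t|\le C\alpha(\E_t)$.
\end{remark}

\section{Stability on simple double-bubbles}\label{section simple}

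We need two estimates. The first compares a curve with a circular arc, and the second compares three circular arcs with those of $\E_0$.

\begin{lemma}\label{lemma dido}
Let $\g$ be a constant speed curve from $-ia$ to $ia$, and let $\Gamma=\Gamma_{a,\theta}$ be the arc with $A(\Gamma)=A(\g)$. Then
\[
L(\g)^2-L(\Gamma)^2\ge4\Big(1-\frac{|\theta|}\pi\Big)\|\g-\Gamma\|_\infty^2\,.
\]
\end{lemma}

\begin{proof}
The curve $u=\g-\Gamma$ is closed, with $u(\pm1)=0$. Integrating by parts,
\[
0=A(\g)-A(\Gamma)=A(u)+\int_{-1}^1\im(\bar u\,\Gamma')\,.
\]
Since $\Gamma''=i\theta\,\Gamma'$, another integration by parts gives
\[
\int_{-1}^1\re(\bar u'\,\Gamma')=\theta\int_{-1}^1\im(\bar u\,\Gamma')=-\theta A(u)\,.
\]
Both $\g$ and $\Gamma$ have constant speed, so
\[
L(\g)^2-L(\Gamma)^2=2\int_{-1}^1\big(|\g'|^2-|\Gamma'|^2\big)=2\int_{-1}^1|u'|^2-4\theta A(u)\ge\Big(1-\frac{|\theta|}\pi\Big)L(u)^2\,,
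\]
by the Cauchy--Schwarz inequality and \eqref{iso}. Finally, $L(u)\ge2\|u\|_\infty$.
\end{proof}

\begin{lemma}\label{lemma two variables}
For every $m\in(0,\infty)^2$ we have $\Phi_m\ge I(m)$ and
\begin{equation}\label{chord}
\Phi_m(a,s)+6a\ge J(m)\,.
\end{equation}
Moreover, on the set $K=\{\Phi_m\le(I(m)+J(m))/2\}$,
\begin{equation}\label{growth}
|x-x_m|^2\le C\,\big(\Phi_m(x)-I(m)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Closing each arc with its chord and applying \eqref{iso}, we get
\[
\Phi_m(a,s)+6a\ge2\sqrt\pi\,\Big(\sqrt{|s+m_1|}+\sqrt{|s|}+\sqrt{|s-m_2|}\Big)\,.
\]
If $s\ge0$, the first root in the bracket is at least $\sqrt{m_1}$, and the other two add up to at least $\sqrt{m_2}$. The case $s\le0$ is symmetric, and \eqref{chord} follows. Together with $\Phi_m\ge6a$ and \eqref{two disks}, these inequalities bound $a$, $1/a$ and $|s|$ on $K$. So $K$ is compact and contains $x_m$, and $\Phi_m$ attains its infimum. It can do so only at its unique critical point $x_m$.

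By Taylor's formula and the compactness of $K$, \eqref{growth} follows once we know that the positive semidefinite Hessian of $\Phi_m$ at $x_m$ has trivial kernel. Let $(\dot a,\dot s)$ be in the kernel, and denote by a dot the derivative at $x_m$ in this direction. Differentiating \eqref{gradient} gives
\[
\dot\theta_0\,e^{i\theta_0}+\dot\theta_1\,e^{i\theta_1}+\dot\theta_2\,e^{i\theta_2}=0\,.
\]
The three vectors $e^{i\theta_j}$ span the plane and add up to zero, so $\dot\theta_0=\dot\theta_1=\dot\theta_2$. Differentiating $m_1=a^2(f(\theta_1)-f(\theta_0))$ and $m_2=a^2(f(\theta_0)-f(\theta_2))$, we then see that $(\dot a,\dot\theta_0)$ is in the kernel of the differential of the diffeomorphism $V$ in \eqref{V}. Hence $\dot a=\dot\theta_0=0$, and $\dot s=0$ because $s=a^2f(\theta_0)$.
\end{proof}

\begin{theorem}\label{thm simple}
Every simple double-bubble $\F$ satisfies $\de(\F)\ge0$. Moreover, there is $\e_0=\e_0(m)>0$ such that \eqref{simple} holds for all simple $\F$ and all $\e\in(0,\e_0]$.
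\end{theorem}

\begin{proof}
{\it Step one:} We determine the shape of the graph $\pa\F$. Every edge separates two different faces, hence lies on a cycle; in particular all vertices have degree at least two. If $\pa\F$ has $c$ components, Euler's formula with three faces gives $\sum_p(\deg p-2)=4-2c$, where $p$ runs over the vertices. So either all degrees equal two, or the only exception is one vertex of degree four, or the only exceptions are two vertices of degree three.

Let $m'=\vol(\F)$. In the first two cases $\pa\F$ consists of two Jordan curves with at most one common point. One of them encloses exactly one bounded chamber, and the other encloses the remaining one or both. By \eqref{iso} and \eqref{two disks},
\[
\de(\F)\ge J(m')-I(m')>0\,.
\]
By continuity of $J-I$, this is incompatible with the hypotheses in \eqref{simple} if $\e_0$ is small. We may therefore assume that we are in the third case. Since every edge lies on a cycle, $\pa\F$ then consists of three paths which join the two vertices of degree three and are otherwise disjoint.

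\medskip

\noindent{\it Step two:} We split the deficit. Name the paths $\g_0,\g_1,\g_2$ so that $\F(h)$ is bounded by $\g_0$ and $\g_h$ for $h=1,2$. After an isometry we can parameterize them with constant speed from $-ia$ to $ia$, for some $a>0$, with $\F(1)$ on the right of $\g_0$. The loops $\g_1-\g_0$ and $\g_0-\g_2$ (where the minus sign means running backwards) are then the positively oriented boundaries of $\F(1)$ and $\F(2)$. Setting $s=A(\g_0)$, Green's formula gives
\[
A(\g_1)=s+m_1'\,,\qquad A(\g_2)=s-m_2'\,.
\]
If $\Gamma_j=\Gamma_{a,\theta_j}$ is the arc with the same signed area as $\g_j$, we thus have
\begin{equation}\label{split}
\de(\F)=\sum_{j=0}^2\big(L(\g_j)-L(\Gamma_j)\big)+\big(\Phi_{m'}(a,s)-I(m')\big)\,.
\end{equation}
All four terms are nonnegative by Lemmas \ref{lemma dido} and \ref{lemma two variables}. In particular $\de(\F)\ge0$.

\medskip

\noindent{\it Step three:} Assume that $\de(\F)\le\e$ and $|m'-m|\le\e$, with $\e\le\e_0$ and $\e_0$ small. Each term in \eqref{split} is then at most $\e$. By \eqref{chord} we have $6a\ge J(m')-I(m')-\e\ge1/C$. Since $|\pa_s\ell|\le1/a$ and $I$ is smooth,
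\[
\Phi_m(a,s)-I(m)\le\Phi_{m'}(a,s)-I(m')+C|m'-m|\le C\e\,,
\]
and \eqref{growth} gives $|(a,s)-x_m|\le C\sqrt\e$. The angles $\theta_j$ are smooth functions of $(a,s,m')$, so they are within $C\sqrt\e$ of the angles of the arcs $\Gamma_j^0$ which form $\pa\E_0$. It follows that $\|\Gamma_j-\Gamma^0_j\|_\infty\le C\sqrt\e$ and $\pi-|\theta_j|\ge1/C$. As $L(\g_j)^2-L(\Gamma_j)^2\le2P(\F)\,\e\le C\e$, Lemma \ref{lemma dido} yields
\[
r:=\max_j\|\g_j-\Gamma_j^0\|_\infty\le C\sqrt\e\,.
\]
Let $z$ be at distance greater than $r$ from $\pa\E_0$. The linear homotopies from $\Gamma_j^0$ to $\g_j$ agree at the endpoints and avoid $z$. Hence, for $h=1,2$, the boundaries of $\F(h)$ and $\E_0(h)$ have the same winding number about $z$, that is, $z\notin\F(h)\Delta\E_0(h)$. The $r$-neighborhood of $\pa\E_0$ has area at most $C(r+r^2)$, and we conclude that $\alpha(\F)\le C\sqrt\e$.
\end{proof}

\appendix

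\section{Approximation by polygonal double-bubbles}\label{appendix}

Density theorems for general polyhedral partitions are proved in \cite{Bal,BCG}. For three chambers, the usual argument by mollification and level sets needs only a small change.

\begin{theorem}\label{thm density}
If $\E$ is a double-bubble with $P(\E)<\infty$, there are polygonal double-bubbles $\E_k$ with $\dd(\E_k,\E)\to0$ and $\limsup_kP(\E_k)\le P(\E)$.
\end{theorem}

\begin{proof}
Let $U=\E(1)\cup\E(2)$ and $\Sigma_h=\pa^*\E(0)\cap\pa^*\E(h)$, where $\pa^*$ is the reduced boundary. We use three standard facts \cite[Theorems 3.59, 3.61 and 4.17]{AFP}: the measure $|D1_U|$ is the restriction of $\Hh^1$ to $\Sigma_1\cup\Sigma_2$; we have $P(\E)=P(\E(1))+\Hh^1(\Sigma_2)$; and $\E(2)$ has density zero at the points of $\Sigma_1$.

Fix $\eta\in(0,1/3)$. The functional
\[
Q(u,w)=\int_{\R^2}|\nabla u|+\min\Big\{1,\frac{|w-u|}\eta\Big\}\,|\nabla w|
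\]
is continuous on $W^{1,1}(\R^2)\times W^{1,1}(\R^2)$, by dominated convergence. If $\rho_\sigma$ is a standard even mollifier, then $|\nabla(\rho_\sigma*1_U)|\le\rho_\sigma*|D1_U|$, and so
\[
Q(\rho_\sigma*1_{\E(1)},\rho_\sigma*1_U)\le P(\E(1))+\Hh^1(\Sigma_2)+\frac1\eta\int_{\Sigma_1}\rho_\sigma*\rho_\sigma*1_{\E(2)}\,d\Hh^1\,.
\]
The right-hand side tends to $P(\E)$ as $\sigma\to0$. Continuous piecewise affine functions with compact support are dense in $W^{1,1}(\R^2)$. Hence there are such functions $u_k$, $w_k$ with $u_k\to1_{\E(1)}$ and $w_k\to1_U$ in $L^1$, and $\limsup_kQ(u_k,w_k)\le P(\E)$. For $t\in(\eta,1-2\eta)$ consider the polygonal sets
\[
\E_{k,t}(1)=\{u_k>t\}\,,\qquad\E_{k,t}(2)=\{w_k>t+\eta\}\setminus\{u_k>t\}\,.
\]
By Chebyshev's inequality, $\dd(\E_{k,t},\E)\to0$ uniformly in $t$. The interfaces of $\E_{k,t}$ lie in $\{u_k=t\}\cup\{w_k=t+\eta\,,\ w_k-u_k>\eta\}$, so the coarea formula gives
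\[
\int_\eta^{1-2\eta}P(\E_{k,t})\,dt\le Q(u_k,w_k)\,.
\]
We choose $t_k$ with $(1-3\eta)P(\E_{k,t_k})\le Q(u_k,w_k)$, and take a diagonal sequence as $\eta\to0$.
\end{proof}

\end{document}
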